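# Predicting Revolt in Social Networks: The Degree Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the range of degrees for which the revolt games of Burrell and Schoenebeck can be analyzed efficiently. On an $n$-vertex graph of maximum degree $\Delta=o(n)$, the degree sequence predicts the largest equilibrium revolt with error $\exp(-\Omega(n/\Delta))$, and this rate is optimal. The previous theorem required $\Delta=O(n^{1/3})$ and gave error $\exp(-\Omega(n^{1/3}))$.

At linear degree, the degree sequence no longer determines the outcome, and even approximate prediction is EXP-complete for a fixed prior. This refutes a proposed extension to general graphs and proves the conjecture that exact prediction is #P-hard.

## 1 Introduction

A person who will join a protest only if it is large must believe that others will come. She must therefore believe that they expect others to come, and so on. Rubinstein's Electronic Mail Game [16] shows how fragile this chain can be: doubt that begins in a very unlikely event can pass from one level of belief to the next until nobody acts. Monderer and Samet [13] introduced *common belief* as a condition under which the chain holds. Chwe [3] brought the question to networks, through a game in which agents learn their neighbors' willingness to revolt.

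Burrell and Schoenebeck [2] joined these lines of work. They defined *factional belief*, which asks for common belief only among a large enough fraction of the population, and used it to study a Bayesian revolt game on a graph. Their main theorem concerns two states, three types, and graphs of maximum degree $O(n^{1/3})$. It says that a relaxed prediction problem, Promise Revolt, can be solved from the degree sequence in polynomial time, with error $\exp(-\Omega(n^{1/3}))$. They also argued informally that the degree bound can be dropped [2, Section 5.2]. For the exact problem, Revolt, they proved NP-hardness and conjectured #P-hardness.

The obstacle at high degree is the one Rubinstein found. An agent with many neighbors is rarely misled by what she sees, but other agents react to the possibility that she is. We show that this reaction dies out whenever each agent is observed by a vanishing fraction of the population. Once agents can be observed by a constant fraction, it can spread to every outcome, and it can carry out an arbitrary exponential-time computation along the way.

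### 1.1 Our Contributions

- We solve Promise Revolt from the degree sequence on all graphs with $\Delta=o(n)$, with error $\exp(-\Omega(n/\Delta))$ (Theorem 5). The underlying estimate allows any number of states and types. At $\Delta=n^{1/3}$ the exponent improves from $n^{1/3}$ to $n^{2/3}$. The new range includes preferential attachment graphs, whose maximum degree is of order $\sqrt n$.
- We show that this error rate is optimal (Proposition 10).
- We show that the range of degrees is optimal. For every $\kappa>0$, Promise Revolt is EXP-complete on graphs with $\Delta\le\kappa n$, and so is Revolt (Theorem 4). Unconditionally, neither has a polynomial-time algorithm. We also give two graphs with the same degree sequence and opposite outcomes (Proposition 1).
- We give approximation algorithms without a bound on $\Delta$ in two settings: graphs of bounded average degree, and agents who see only how many neighbors have each type (Section 4).

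### 1.2 Additional Related Work

Kajii and Morris [12] bound the probability of the outcomes that can be infected by an unlikely event. Our Lemma 8 is in that spirit. Its bound comes from the tail inequality of Gavinsky, Lovett, Saks and Srinivasan [8].

Several papers study global games with signals shared over a network. De Martí and Milán [5] give sparseness conditions under which correlations between neighbors can be neglected. Dahleh et al. [4] show that the equilibria are sensitive to how observations overlap. Rospuskova, Tamuz and Zhang [15] show that local coordination can fail when adjacent agents' observations differ by boundedly many signals. A similar mechanism drives our motivating example. These papers do not address our computational question.

Hązła et al. [9] prove PSPACE-hardness for a different network model, Bayesian opinion exchange. Our reduction borrows from Hirahara and Ohsaka [10] the idea of rewriting encoded registers through a blank symbol while a PCP of proximity checks them.

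## 2 Model

We use the model of [2]. The $n$ agents are the vertices of a commonly known graph $G$ of maximum degree $\Delta$. Nature draws a state $s$ from a finite set $S$, and we write $\pi=\min_s\Pr[s]>0$. Given $s$, the agents' types are drawn independently from a distribution $D_T^s$ on $T=\{\alpha,\nu,\chi_1,\dots,\chi_J\}$.

Agent $i$ observes her own type and the type of each neighbor. This is her *context* $c_i$, and contexts of probability zero are ignored. As in the hardness proof of [2], she knows which neighbor has which type. Section 4.2 treats the alternative.

A strategy maps contexts to the actions *revolt* and *yield*. Let $R$ be the number of agents who revolt, and let $R_{-i}$ be that number excluding $i$. Type $\alpha$ always revolts and type $\nu$ always yields. Type $\chi_j$ has thresholds $(p_j,\mu_j)$. She receives $1-p_j$ if she revolts and $R\ge\mu_jn$, receives $p_j$ if she yields and $R<\mu_jn$, and receives $0$ otherwise. Her expected gain from revolting is therefore

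$$\mathrm{gain}=(1-p_j)\Pr[R_{-i}+1\ge\mu_jn\mid c_i]-p_j\Pr[R_{-i}<\mu_jn\mid c_i].$$

Two consequences will be used throughout.

- **(B1)** If $\Pr[R_{-i}\ge\mu_jn\mid c_i]\ge p_j$, then revolting is a best response.
- **(B2)** If she revolts in an equilibrium, then $\Pr[R\ge\mu_jn\mid c_i]\ge p_j$.

Order strategy profiles by inclusion of the contexts in which agents revolt. Let $\mathrm{BR}$ be the best-response map, with ties resolved toward revolt. It is monotone, so iterating it from the profile in which everyone revolts reaches a *largest equilibrium* $\sigma^*$, as in [17]. Call $\sigma$ *sustainable* if $\sigma\le\mathrm{BR}(\sigma)$. Every equilibrium is sustainable, and every sustainable profile lies below $\sigma^*$. Raising thresholds can only lower $\sigma^*$.

The *prior* $P$ lists the distributions and the thresholds. We write $F=R/n$ for the size of the revolt under $\sigma^*$, and

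$$Q(P,\mu^*)=\Pr[F\ge\mu^*]$$

for the probability that a revolt of size $\mu^*$ is supported. The *fundamental case* has two states $A,B$ and one conditional type $\chi$, with thresholds $(p,\mu)$.

### 2.1 Motivating Example

Let $m$ be even and $n=2m+2$, and consider two graphs.

- $G_1$ is the disjoint union of a clique on $m+1$ vertices and a star with $m$ leaves.
- $G_2$ is the disjoint union of a clique on $m+2$ vertices with a perfect matching removed, and a perfect matching on $m$ further vertices.

Each has $m+2$ vertices of degree $m$ and $m$ vertices of degree $1$.

The two states are equally likely. In state $A$, an agent has type $\chi$ with probability $0.85$ and type $\nu$ otherwise. In state $B$, everyone has type $\nu$. Every agent of type $\chi$ thus knows that the state is $A$.

**Proposition 1.** *Let $p\in[0.89,0.91]$ and $\mu\in[0.79,0.81]$, and let $m$ be large. On $G_1$, in state $A$, we have $F\ge0.82$ with probability $1-e^{-\Omega(n)}$. On $G_2$, nobody ever revolts in any equilibrium.*

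*Proof.* On $G_1$, let the leaves of type $\chi$ revolt. Let the clique members of type $\chi$ revolt when at least a $0.83$ fraction of the clique has type $\chi$. Everyone else yields. By Hoeffding's inequality, each revolting agent assigns probability $1-e^{-\Omega(n)}$ to $R_{-i}\ge0.82n$. So this profile is sustainable, and the first claim follows.

On $G_2$, fix an equilibrium and suppose that $R\ge\mu n$ in some outcome. Among such outcomes, choose one with the fewest agents of type $\chi$ in the large component. Each agent $i$ in that component sees all of it except one agent $i'$.

Suppose that $i$ and $i'$ both have type $\chi$. Then $i$ assigns probability $0.15$ to $i'$ having type $\nu$, in which case $R<\mu n$ by minimality. By (B2), she yields. Hence at most one agent in each pair $\{i,i'\}$ revolts, and $R\le(m+2)/2+m<\mu n$. This is a contradiction. So $R\ge\mu n$ never occurs, and by (B2) nobody revolts. ∎

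The agents of $G_2$ know the state, and with overwhelming probability there are enough of them. The revolt is destroyed by doubt that starts in exponentially unlikely outcomes. The argument for general graphs in [2] treats such outcomes as negligible.

## 3 Predicting Revolt: A Computational Perspective

Given $\epsilon,\delta\in(0,1)$, let $P^+$ be the prior obtained by raising every $p_j$ by $\delta$ and every $\mu_j$ by $\epsilon$. Let $P^-$ be obtained by lowering them by the same amounts. We assume that the shifted thresholds lie in $[0,1]$ and that all inputs are rational. The following problems are from [2] and concern the fundamental case.

**Definition 2 (Revolt).** Given $(G,P,\mu^*,q^*)$, decide whether $Q(P,\mu^*)\ge q^*$.

**Definition 3 (Promise Revolt).** Given $(G,P,\mu^*,\epsilon,\delta)$, and promised that exactly one of the following cases is true, output that case.

- $\mathbf\Omega$: $\;Q(P^-,\mu^*-\epsilon)\ge1-\delta$.
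- $\mathbf A$: $\;|Q(P,\mu^*)-\Pr[A]|\le\delta$.
- $\boldsymbol\emptyset$: $\;Q(P^+,\mu^*+\epsilon)\le\delta$.

In the motivating example, take $p=0.9$, $\mu=\mu^*=0.8$ and $\epsilon=0.01$. For every $\delta$ between $e^{-\Omega(n)}$ and $0.01$, only $\mathbf A$ holds for $G_1$ and only $\boldsymbol\emptyset$ holds for $G_2$. So no algorithm that reads only the degree sequence is correct on general graphs. The next theorem, proved in Appendix A, shows that reading the whole graph does not give an efficient algorithm either.

**Theorem 4.** *For every $\kappa\in(0,1]$ there are a prior $P$ in the fundamental case and constants $\epsilon,\delta_1,c>0$, with $\epsilon=\Theta(\kappa)$, for which the following holds. Let $\mu^*=1/4$ and $e^{-cn}\le\delta\le\delta_1$. Then Promise Revolt is EXP-complete on graphs with maximum degree at most $\kappa n$ and at most $n^{1+\kappa}$ edges. Revolt is EXP-complete on the same graphs with the same prior, and in particular it is #P-hard.*

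### 3.1 Graphs of Sublinear Degree

Think of $y\in\mathbb R^S$ as a forecast of the size of the revolt in each state. An agent is a *candidate* for $y$ if she has type $\alpha$, or if she has type $\chi_j$ and $\Pr[y_s\ge\mu_j\mid c_i]\ge p_j$. Here the probability is over the state $s$. Let $\Psi_P(y)_s$ be the expected fraction of candidates in state $s$. This definition makes sense for arbitrary real thresholds.

> **Algorithm 1: Forecasting the largest revolt.** Start with $y=(1,\dots,1)$. Replace $y$ by $\Psi_P(y)$ until it stops changing. Return the result, $X(P)$.

This is a fixed-point form of the candidate procedure in [2, Algorithm 1 and Section 5.3]. What is new is its analysis.

> **Algorithm 2: Solving Promise Revolt.** Let $x^+$ be the output of Algorithm 1 with thresholds $(p+\delta/2,\ \mu+\epsilon/2)$, and let $x^-$ be its output with thresholds $(p-\delta/2,\ \mu-\epsilon/2)$.
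> 1. If $\max_sx_s^+<\mu^*+\epsilon/2$, return $\boldsymbol\emptyset$.
> 2. Otherwise, if $\min_sx_s^-\ge\mu^*-\epsilon/2$, return $\mathbf\Omega$.
> 3. Otherwise, return $\mathbf A$.

As in [2], the states are assumed to be labeled so that $A$ has the larger forecast, meaning $x_A^+\ge x_B^+$.

**Theorem 5.** *Let $G$ be any graph, let $P$ be any prior, and put*

$$\delta_0(\epsilon)=\frac4{\epsilon\pi}\exp\left(-\frac{\epsilon^2n}{8(\Delta+1)}\right).$$

1. *If $\delta\ge\delta_0(\epsilon)$, then in every state $s$, with probability at least $1-\delta$,*
$$X_s(P^+)-\epsilon<F<X_s(P^-)+\epsilon.$$
2. *In the fundamental case, if $\delta\ge2\delta_0(\epsilon/2)$, then Algorithm 2 returns a true case, whether or not the promise holds.*

*Both algorithms read only the degree sequence. They run in polynomial time when the number of types is fixed.*

We prove the theorem through four lemmas.

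**Lemma 6.** *For fixed $|T|$, Algorithm 1 runs in polynomial time given the degree sequence. Its output is a fixed point of $\Psi_P$, and $y\le\Psi_P(y)$ implies $y\le X(P)$. Raising thresholds can only lower $X(P)$.*

*Proof.* The map $\Psi_P$ is monotone and takes values in $[0,1]^S$, so the iterates decrease. It depends on $y$ only through the set $\{(s,j):y_s\ge\mu_j\}$, which can shrink at most $|S|J$ times. Whether an agent is a candidate depends only on her type and on the number of her neighbors of each type. So each iteration sums polynomially many multinomial terms determined by the degrees.

If $y\le\Psi_P(y)$, then by induction $y$ lies below every iterate. Finally, raising thresholds lowers $\Psi_P$ pointwise. ∎

In the next three lemmas we assume $\delta_0(\epsilon)\le\delta<1$, which forces $1/n<\epsilon/4$. For an arbitrary profile $\sigma$, let $F_\sigma$ be the fraction of agents who revolt, and let $m_s(\sigma)=\mathrm E[F_\sigma\mid s]$. Define the event

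$$D_\sigma=\{|F_\sigma-m_s(\sigma)|\ge\epsilon/4\},$$

where $s$ is the realized state. Call agent $i$ *doubtful* about $\sigma$ if $\Pr[D_\sigma\mid c_i]>\delta$.

**Lemma 7.** *For every profile $\sigma$ and every state $s$, we have $\Pr[D_\sigma\mid s]\le\delta$, and each agent is doubtful with probability at most $\epsilon/2$ given $s$.*

*Proof.* Given $s$, the types are independent and each affects at most $\Delta+1$ actions. By Theorem B.1,

$$\Pr[D_\sigma\mid s]\le2\exp\left(-\frac{\epsilon^2n}{8(\Delta+1)}\right)\le\frac{\epsilon\pi\delta}2.$$

The same bound holds for $\Pr[D_\sigma]$, which is the mean of $\Pr[D_\sigma\mid c_i]$. By Markov's inequality, $i$ is doubtful with probability at most $\epsilon\pi/2$. Conditioning on $s$ multiplies this by at most $1/\pi$. ∎

The point of Lemma 7 is that it holds for *every* profile. We can therefore apply it afresh after each round of best responses, and the errors do not accumulate.

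**Lemma 8.** *For every $s$, we have $m_s(\sigma^*)\ge X_s(P^+)-\epsilon/2$.*

*Proof.* Let $x=X(P^+)$. Call $\sigma$ *large* if $m_s(\sigma)\ge x_s-\epsilon/2$ for all $s$. The profile in which everyone revolts is large, so it suffices to show that $\mathrm{BR}$ preserves largeness.

Let $\sigma$ be large. Consider an agent $i$ of type $\chi_j$ who is a candidate for $x$ under $P^+$ and is not doubtful about $\sigma$. She assigns probability at least $(p_j+\delta)-\delta=p_j$ to the event that $x_s\ge\mu_j+\epsilon$ and $D_\sigma$ does not occur. On that event,

$$F_\sigma>x_s-3\epsilon/4\ge\mu_j+\epsilon/4,$$

and so $R_{-i}\ge\mu_jn$. By (B1), she revolts under $\mathrm{BR}(\sigma)$. Lemma 7 now gives

$$m_s(\mathrm{BR}(\sigma))\ge\Psi_{P^+}(x)_s-\epsilon/2=x_s-\epsilon/2.\qquad∎$$

**Lemma 9.** *For every $s$, we have $m_s(\sigma^*)\le X_s(P^-)+\epsilon/2$.*

*Proof.* Put $y_s=m_s(\sigma^*)-\epsilon/2$. Consider an agent of type $\chi_j$ who revolts under $\sigma^*$ and is not doubtful. By (B2), she assigns probability at least $p_j-\delta$ to the event that $F\ge\mu_j$ and $D_{\sigma^*}$ does not occur. On that event, $y_s>\mu_j-3\epsilon/4$. So she is a candidate for $y$ under $P^-$.

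By Lemma 7, $m_s(\sigma^*)\le\Psi_{P^-}(y)_s+\epsilon/2$ for all $s$. That is, $y\le\Psi_{P^-}(y)$, and Lemma 6 gives $y\le X(P^-)$. ∎

*Proof of Theorem 5.* The running time follows from Lemma 6, and part 1 follows from Lemmas 7, 8 and 9.

For part 2, apply part 1 with parameters $(\epsilon/2,\delta/2)$ to each of $P^+$, $P$ and $P^-$. In each state $s$, each of the following holds with probability at least $1-\delta/2$:

- under $P^+$: $\;F<x_s^++\epsilon/2$;
- under $P^-$: $\;F>x_s^--\epsilon/2$;
- under $P$: $\;x_s^+-\epsilon/2<F<x_s^-+\epsilon/2$.

The first two statements justify steps 1 and 2 of Algorithm 2. If step 3 is reached, then $x_A^+\ge\mu^*+\epsilon/2$. Since $x^-\ge x^+$, the state in which $x_s^-<\mu^*-\epsilon/2$ must be $B$. By the third statement, $F>\mu^*$ in state $A$ and $F<\mu^*$ in state $B$, each with probability at least $1-\delta/2$. So case $\mathbf A$ is true. ∎

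### 3.2 The Error Rate Is Optimal

Let $P_0$ have two equally likely states and thresholds $p=0.9$, $\mu=0.4$. In state $A$, types $\alpha$ and $\chi$ each have probability $1/2$. In state $B$, types $\chi$ and $\nu$ have probabilities $1/3$ and $2/3$.

**Claim.** *Let $n$ be large, and move the thresholds of $P_0$ by at most $0.01$. Under $\sigma^*$, an agent of type $\chi$ with at most two neighbors revolts if and only if she sees type $\alpha$.*

*Proof of Claim.* Condition on her context and the state. With probability $1-o(1)$, more than $0.41n$ agents have type $\alpha$ in state $A$, and more than $0.61n$ have type $\nu$ in state $B$. So her belief that the revolt is large enough is within $o(1)$ of her posterior on $A$. That posterior is $1$ if she sees type $\alpha$, and at most $27/35<0.78$ otherwise. Apply (B1) and (B2). ∎

**Proposition 10.** *Let $G$ consist of $k$ disjoint stars, each with $\Delta\ge9$ leaves, where $n=k(\Delta+1)$ is large. Take the prior $P_0$, $\mu^*=0.7$ and $\epsilon\le0.01$. If $\delta\le\min\{0.01,\ 2^{-n/(\Delta+1)-2}\}$, then none of the three cases is true.*

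*Proof.* In state $B$, Hoeffding's inequality shows that $F\ge0.69$ has probability at most $e^{-0.24n}$. This is $o(2^{-k})$, because $k\le n/10$. In particular, $\mathbf\Omega$ is false.

In state $A$, all centers have type $\alpha$ with probability $2^{-k}$, and then $F=1$ by the Claim. Thus $Q(P_0^+,\mu^*+\epsilon)\ge2^{-k-1}$, and $\boldsymbol\emptyset$ is false.

In state $A$, all centers have type $\chi$ with probability $2^{-k}$. Then only centers and leaves of type $\alpha$ can revolt, so $F<0.7$ with conditional probability $1-o(1)$. Thus $Q(P_0,\mu^*)\le\frac12-(1-o(1))2^{-k-1}$, and $\mathbf A$ is false. ∎

So no algorithm can meet the guarantee of Theorem 5(2) with $\delta=\exp(-\omega(n/\Delta))$.

## 4 Broadening the Setting

On a star, the type of the center acts as a public signal, and the three cases of Promise Revolt need not cover the possibilities. Without a degree bound, the natural goal is therefore a number $\hat q$ with

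$$Q(P^+,\mu^*+\epsilon)-\delta\ \le\ \hat q\ \le\ Q(P^-,\mu^*-\epsilon)+\delta.\tag{1}$$

The proof of Theorem 4 shows that finding one is EXP-hard in general. Here are two settings in which it can be done efficiently.

### 4.1 Sparse Graphs with Hubs

**Proposition 11.** *Fix $P$, $\epsilon$ and $\bar d$. On graphs of average degree at most $\bar d$, a number satisfying (1) can be computed in time polynomial in $n$ and $1/\delta$.*

*Proof.* We may assume $\delta\le1/2$. For $t>0$, call $v$ a *hub* if $\deg v+1>n/t$, and let $h(t)$ be the number of hubs. Enlarge the state so that it also records the types of the hubs.

Given the enlarged state, the remaining types are independent, and each is seen by at most $n/t$ agents. Each possible enlarged state has probability at least $\pi\tau^{h(t)}$, where $\tau$ is the least positive type probability. The proof of Theorem 5(1) uses only these two properties and $1/n<\epsilon/4$. So its conclusion holds for enlarged states whenever

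$$n\ge t\ge\Gamma\,\bigl(h(t)+\log_2(1/\delta)\bigr),$$

for a constant $\Gamma=\Gamma(P,\epsilon)$. Algorithm 1 now takes time polynomial in $n$ and $|T|^{h(t)}$, since an agent's posterior depends only on her own type, the hub types she sees, and the type counts among her other neighbors. Let $\hat q$ be the probability of the enlarged states in which $X(P)\ge\mu^*$. Applying the conclusion to $P^+$ and $P^-$ gives (1).

To choose $t$, put $t_j=2^{j+1}\Gamma\log_2(1/\delta)$. Summing a geometric series for each vertex gives

$$\sum_{j\ge0}\frac{h(t_j)}{t_j}\le\sum_v\frac{2(\deg v+1)}n\le2(\bar d+1).$$

So some $j\le4\Gamma(\bar d+1)$ has $h(t_j)\le t_j/(2\Gamma)$, and this $t_j$ is $O(\log(1/\delta))$. If $t_j\le n$, use $t=t_j$. Otherwise, compute $\sigma^*$ exactly in time $2^{O(n)}$, which is then polynomial in $1/\delta$. ∎

### 4.2 Anonymous Contexts

The algorithms of [2] record only an agent's own type and the number of her neighbors of each type. One can also build this restriction into the game, so that agents observe nothing more. Proposition 1, Theorem 5 and Proposition 10 hold in this *anonymous* model with the same proofs. The reduction behind Theorem 4 uses identities, and without them approximation becomes easy.

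**Proposition 12.** *Fix $|T|$. In the anonymous model, on every graph, a randomized algorithm finds a number satisfying (1) with probability at least $2/3$, in time polynomial in its input size and $1/\delta$. This holds even with $\epsilon=0$.*

*Proof.* There are polynomially many pairs of an agent and a context. Given such a pair, we can sample an outcome by drawing the state from the posterior, arranging the neighbors' types uniformly, and drawing the other types independently.

Start with every type except $\nu$ revolting. In each round, estimate every gain under $P$ to within $\delta/2$, and switch to yielding each revolting pair of a type $\chi_j$ whose estimate is negative. Stop when nothing changes. There are polynomially many rounds, so polynomially many samples make all estimates accurate with high probability.

Raising $p_j$ by $\delta$ lowers the gain by at least $\delta$. A switched pair therefore has negative gain under $P^+$, and by induction the profile stays above the largest equilibrium of $P^+$. Likewise, the final profile $\sigma$ is sustainable under $P^-$. Return an estimate of $\Pr[F_\sigma\ge\mu^*]$ accurate to within $\delta$. ∎

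The conjecture of [2] about the exact problem is nevertheless true in this model too.

**Proposition 13.** *In the anonymous model, Revolt with the prior $P_0$ is #P-hard under Turing reductions.*

*Proof.* We count the independent sets of a graph $H$, which is #P-hard [14]. Suppose $H$ has $k$ vertices and $m\ge1$ edges. Replace each edge by $M$ new agents adjacent to its two ends, where $M$ is a large constant multiple of $k$. Then $n=k+mM$, and we set $\mu^*=mM/n$.

Consider state $A$ and apply the Claim of Section 3.2. If the vertices of $H$ with type $\chi$ form an independent set, then all new agents revolt, so $F\ge\mu^*$. Otherwise, the new agents of type $\chi$ on some edge all yield. Except with probability $e^{-\Omega(M)}$, there are more than $k$ of them, so $F<\mu^*$.

In state $B$, the event $F\ge\mu^*$ has probability $e^{-\Omega(M)}$. Hence $2^{k+1}Q(P_0,\mu^*)$ is within $1/4$ of the number of independent sets, and binary search on $q^*$ recovers that number. ∎

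## 5 Discussion

Among bounds on the maximum degree, $\Delta=o(n)$ is exactly the condition under which these revolt games can be predicted efficiently at every fixed accuracy. In that range, first-order beliefs about the state determine the outcome. Beyond it, the outcome can depend on exponentially long chains of reasoning about events that almost never occur.

### 5.1 Open Questions and Future Work

1. For fixed $\delta$ and $\pi$, Theorem 5 applies up to degree of order $\epsilon^2n/\log(1/\epsilon)$, while Theorem 4 begins at order $\epsilon n$. We have not determined the complexity between these two bounds.
2. The problem in (1) is tractable with $O(n)$ edges and intractable with $n^{1+\kappa}$ edges. Where does the transition occur?

## Appendix A: Proof of Theorem 4

Both problems are in EXP. The iteration that defines $\sigma^*$ has at most $n|T|^n+1$ rounds, and each gain is a sum over at most $|S||T|^n$ outcomes.

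For hardness, the types of a small set of agents will serve as a memory that the other agents observe. We arrange that the revolt fails at certain contents of this memory, and that failure spreads between contents by simulating logical deduction. It reaches the typical contents exactly when a designated goal can be deduced.

### A.1 A Deduction Problem

**Lemma A.1.** *Let $L\in\mathrm{EXP}$. From an input $z$ one can compute in polynomial time a length $\ell$, two distinct strings $\mathsf a,\mathsf g\in\{0,1\}^\ell$, and a circuit recognizing a set $\mathcal H$ of triples of $\ell$-bit strings, with the following properties.*

- *The set $\mathcal H$ contains $(\mathsf a,\mathsf a,\mathsf a)$ and is closed under permuting entries.*
- *Let $K$ be the smallest set that contains $\mathsf a$ and contains the third entry of a triple in $\mathcal H$ whenever it contains the other two. Then $z\in L$ if and only if $\mathsf g\in K$.*

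We call $\ell$-bit strings *facts*, with $\mathsf a$ the *axiom* and $\mathsf g$ the *goal*.

*Proof.* Take an exponential-time one-tape machine for $L$. Use one fact for each assertion that a given entry of its computation tableau has a given value. The axiom implies the first row and the boundary columns. Three adjacent entries imply the entry below the middle one, and an accepting entry implies the goal.

By adding auxiliary facts and repeating premises, we may assume that each rule $r$ has the form $a\wedge a'\Rightarrow a''$. Facts and rules have names of polynomial length and can be recognized in polynomial time. The goal is derivable exactly when $z\in L$.

For each rule $r$, add new facts $r',r''$ and the triples $(a,a',r')$, $(a,a',r'')$ and $(r',r'',a'')$, with all their permutations. Also add $(\mathsf a,\mathsf a,\mathsf a)$. Then $K$ contains every derivable fact. Conversely, take the derivable facts together with $r',r''$ for each rule whose premises are both derivable. This set is closed under the triples, so it contains $K$. ∎

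### A.2 Registers and a Local Test

Fix a polynomial-time binary code of constant relative distance whose codewords begin with the message, for example a Justesen code [11] with the message prepended. Let $\mathrm{Enc}(a)\in\{0,1\}^k$ consist of three parts of equal length:

- the codeword of $a$;
- an *axiom flag*, which is all ones if $a=\mathsf a$ and all zeros otherwise;
- a *goal flag*, defined in the same way for $\mathsf g$.

Then $\mathrm{Enc}$ has relative distance at least some rational constant $d>0$. By padding, we may assume that $k$ exceeds any constant we need.

Put $\theta=\min\{d/3,1/100\}$ and $\zeta=\theta/9$. Let $C\ge2$ be given by Theorem B.2 for this $\zeta$, and set

$$\gamma=\frac\zeta{25},\qquad\rho=\frac\gamma{20},\qquad\xi=\frac\gamma{10\cdot2^C},\qquad\beta=\frac\xi{2C}.$$

These are absolute constants, and $\beta<10^{-3}$.

Apply Theorem B.2 to a circuit whose $3k$ inputs $Y$ are accepted exactly when they encode a triple in $\mathcal H$. We use four *registers* made of Boolean *cells*. Registers $W_1,W_2,W_3$ have $k$ cells each, and these cells correspond to the variables $Y$. Register $W_4$ holds $k$ copies of every variable of the resulting constraint system, including those in $Y$.

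The *test* does one of two things, each with probability $1/2$:

- It evaluates a random constraint on independent random copies of its variables.
- It checks that a random cell of $W_1W_2W_3$ equals a random copy of the corresponding variable in $Y$.

For each triple in $\mathcal H$, some filling of the registers encodes that triple in $W_1,W_2,W_3$ and always passes. Let $\lambda(v)$ be the probability that the test reads cell $v$. Then $\lambda(v)\le1/k$ and $\sum_v\lambda(v)\le C$. On $W_1,W_2,W_3$ we have $\lambda(v)=1/(6k)$.

The memory consists of $N$ *bits*: two *literals* $(v,0),(v,1)$ for each cell $v$, and three *switches* $u_1,u_2,u_3$. A *configuration* $b$ is a set of bits, which we call *lit*. We use the following terms.

- $U(b)\subseteq\{1,2,3\}$ is the set of indices of the lit switches.
- A cell is *blank*, *valid* or *double* if zero, one or two of its literals are lit. A valid cell holds the value of its lit literal.
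- For $i\le3$, register $W_i$ *shows* the fact $a$ if at least $(1-\theta)k$ of its cells are valid and agree with $\mathrm{Enc}(a)$. Since $2\theta<d$, a register shows at most one fact.
- $b$ is *clean* if its double cells have total $\lambda$-weight at most $\xi$ and make up at most half of all cells.
- $\mathrm{test}(b)$ is the expected number, over a run of the test, of accepting assignments to the cells read whose literals are all lit.

**Lemma A.2.** *If $b$ is clean, then $\mathrm{test}(b)\le1+0.1\gamma$. If in addition $\mathrm{test}(b)\ge1-10\gamma$, then $W_1,W_2,W_3$ show the entries of a triple in $\mathcal H$.*

*Proof.* Runs that read a double cell contribute at most $2^C\xi=0.1\gamma$ in total. Any other run contributes $1$ if it reads only valid cells and accepts, and $0$ otherwise. This proves the first claim.

Under the second hypothesis, the test reads only valid cells and accepts with probability at least $1-10.1\gamma\ge1-\zeta/2$. So at most $3\zeta k$ cells of $W_1W_2W_3$ are not valid. Give every such cell, and every cell of $W_4$ that is not valid, an arbitrary value. Then choose one random copy of each variable.

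Consider the fraction of violated constraints plus the relative distance from $W_1W_2W_3$ to the chosen values of $Y$. Its expectation is twice the rejection probability, so it is at most $\zeta$ for some choice of copies. By Theorem B.2, those values of $Y$ are within relative distance $\zeta$ of an encoded triple. Hence $W_1W_2W_3$ differs from that encoding in at most $6\zeta k$ cells. Finally, $3\zeta+6\zeta=\theta$. ∎

### A.3 The Spread of Failure

A *sensor* sees between $1$ and $C$ bits. It is *alarmed* at $b$ if all of them are lit.

A *watcher* sees every bit outside a *blind set* of at most five bits. A *completion* of $b$ is a configuration that agrees with $b$ outside the blind set. Given a set $I$ of configurations, the watcher is *alarmed by $I$* at $b$ if either of the following holds:

- $I$ contains the completion with no blind bit lit;
- $I$ contains at least two of the completions with exactly one blind bit lit.

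We use the following weighted collection.

| Kind | Description | Weight |
|---|---|---|
| Test sensors | one for each run of the test and each accepting assignment; sees the literals of that assignment | probability of the run |
| Switch sensors | for $i\le3$, sees $u_i$ | $\gamma$ each |
| Axiom sensors | for $i\le3$ and $v$ in the axiom flag of $W_i$, sees $u_i$ and $(v,1)$ | $2\gamma$ for each $i$, split equally |
| Goal sensors | for $v$ in the goal flag of $W_1$, sees $(v,1)$ | $\gamma$, split equally |
| Gate | watcher blind to $u_1,u_2,u_3$ | $2\gamma$ |
| Erasers | for $j\le4$ and each ordered pair of distinct cells $v,v'$ of $W_j$, a watcher blind to their four literals, and to $u_j$ if $j\le3$ | $4\rho^{-2}\lambda(v)\lambda(v')$ |

The total weight is at most the constant $\Lambda_0=2^C+12\gamma+4\rho^{-2}C^2$. Let $\mathrm{score}_I(b)$ be the weight of the alarmed sensors plus the weight of the watchers alarmed by $I$. The test sensors contribute exactly $\mathrm{test}(b)$. Define

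$$I_0=\emptyset,\qquad I_{t+1}=\{b:\mathrm{score}_{I_t}(b)\ge1+2.6\gamma\},\qquad I_\infty=\bigcup_tI_t.$$

By induction, these sets increase with $t$, and each is closed under lighting more bits. Every $b$ with $\mathrm{score}_{I_\infty}(b)\ge1+2.6\gamma$ lies in $I_\infty$.

**Lemma A.3.** *If $\mathsf g\in K$, then $I_\infty$ contains every configuration.*

*Proof.* For a triple in $\mathcal H$, fix a filling that encodes it and always passes. A *remnant* of the triple is a configuration obtained from this filling by blanking some cells and lighting some switches. A register is *intact* if its blank cells have $\lambda$-weight at most $\rho$. A remnant is intact if all four registers are.

An intact remnant has $\mathrm{test}(b)\ge1-4\rho=1-0.2\gamma$. In each of its flags, the fraction of blank cells is at most $18\rho<0.1$.

**Claim.** *Let $|U|\le1$, and suppose that $I_\infty$ contains all intact remnants of a triple with switch set $U$. Then it contains all remnants of that triple with switch set $U$ in which $W_i$ is intact for $i\in U$.*

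*Proof of Claim.* We use induction on the number of blank cells. If the remnant is not intact, then some $W_j$ with $j\notin U$ has a set $Z$ of blank cells with $\lambda(Z)>\rho$. Take distinct $v,v'\in Z$ and consider their eraser. None of its blind bits is lit. Restoring either cell therefore gives a completion with exactly one blind bit lit, which lies in $I_\infty$ by induction.

So all these erasers are alarmed. For $k\ge2/\rho$, their weight is at least

$$4\rho^{-2}\lambda(Z)\bigl(\lambda(Z)-1/k\bigr)\ge2,$$

and the remnant lies in $I_\infty$. ∎

Call a fact $a$ *established* if the following holds for each $i\le3$: the set $I_\infty$ contains every configuration in which $u_i$ is lit and $W_i$ holds $\mathrm{Enc}(a)$ apart from blank cells of weight at most $\rho$. By the Claim and upward closure, it suffices to find, for each $i$, a triple with $i$th entry $a$ whose intact remnants with switch set $\{i\}$ all lie in $I_\infty$.

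For the axiom, use $(\mathsf a,\mathsf a,\mathsf a)$. The test, switch and axiom sensors give a score of at least $(1-0.2\gamma)+\gamma+1.8\gamma=1+2.6\gamma$.

Next, suppose that two entries of a triple are established, and permute the third into position $i$. At an intact remnant, each completion that lights just one of the other two switches lies in $I_\infty$. So the gate is alarmed, and the score is at least $(1-0.2\gamma)+\gamma+2\gamma$. It follows that every fact in $K$ is established.

Since $\mathsf g\in K$ and $\mathsf g\ne\mathsf a$, there is a triple $(\mathsf g,a_2,a_3)\in\mathcal H$ with $a_2,a_3\in K$. At its intact remnants with no switch lit, the test sensors, goal sensors and gate give a score of at least $(1-0.2\gamma)+0.9\gamma+2\gamma$. The Claim with $U=\emptyset$ puts the empty configuration in $I_\infty$, and upward closure finishes the proof. ∎

For the converse, let $E$ be the set of clean configurations $b$ that satisfy both of these conditions:

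- if $U(b)=\{i\}$, then $W_i$ shows no fact in $K$;
- if $|U(b)|\ge2$, then no $W_i$ with $i\in U(b)$ shows any fact.

Write $\bar E$ for its complement.

**Lemma A.4.** *If $\mathsf g\notin K$, then $\mathrm{score}_{\bar E}(b)\le1+2.2\gamma$ for every $b\in E$.*

*Proof.* First, no eraser is alarmed. Consider an eraser for $W_j$, and a completion in which no blind switch and at most one blind literal is lit. This completion has no new double cells. Its switch set is $U(b)\setminus\{j\}$, and the registers indexed by that set are unchanged. So it lies in $E$. This leaves at most one relevant completion outside $E$, the one that lights only $u_j$.

The switch sensors, axiom sensors, goal sensors and gate have total weight $12\gamma$. Call their contribution to the score the *bonus*. If $\mathrm{test}(b)<1-10\gamma$, we are done.

Otherwise, by Lemma A.2, the registers show a triple $(a_1,a_2,a_3)\in\mathcal H$, and so $|U(b)|\le1$. Since $\mathrm{test}(b)\le1+0.1\gamma$, it suffices to bound the bonus by $2.1\gamma$.

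The gate's completion with no switch lit is in $E$. Its completion with only $u_i$ lit is outside $E$ exactly when $a_i\in K$. So if the gate is alarmed, then two of the $a_i$ lie in $K$, and hence all three do. There are two cases.

- Suppose $U(b)=\{i\}$. Then $a_i\notin K$, so the gate is not alarmed. Also $a_i\ne\mathsf a$, so at most a $3\theta$ fraction of the axiom sensors for $i$ are alarmed. The bonus is at most $\gamma+6\theta\gamma+\gamma\le2.1\gamma$.
- Suppose $U(b)=\emptyset$. If the gate is not alarmed, the bonus is at most $\gamma$. If it is alarmed, then $a_1\in K$, so $a_1\ne\mathsf g$. The bonus is then at most $2\gamma+3\theta\gamma\le2.1\gamma$. ∎

### A.4 The Game

**The prior.** Let $\Lambda=\lceil2\Lambda_0/\kappa\rceil$ and $\beta'=\beta^{C+5}$. In state $A$, an agent has type $\nu$ with probability $\beta$ and type $\chi$ otherwise. In state $B$, she has type $\chi$ with probability $\beta'$ and type $\nu$ otherwise. Set

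$$\frac{\Pr[B]}{\Pr[A]}=\frac{10\beta^2}{\beta'},\qquad p=1-1.5\beta,\qquad\mu=(1-\beta)\left(1-\frac{1+2.4\gamma}\Lambda\right),$$

$$\epsilon=\frac\gamma{10\Lambda},\qquad\delta_1=\min\left\{\frac\beta{10},\frac{\Pr[A]}3\right\}.$$

For $\delta\le\delta_1$, we have $1-1.6\beta\le p-\delta<p+\delta\le1-1.4\beta$.

**The graph.** The weights have a common denominator of polynomial size. Let $M$ be a polynomially large multiple of it such that $n=\Lambda M$ satisfies $N\le\min\{\epsilon n/10,\ n^\kappa\}$. The $n$ agents are as follows.

- Each bit is an agent. The bit is lit when that agent has type $\nu$.
- Each sensor or watcher of weight $w$ becomes $wM$ agents, each adjacent to exactly the bits it sees.
- All remaining agents are isolated. There are at least $0.49n$ of them.

The maximum degree is at most $\max\{\Lambda_0M,N\}\le\kappa n$, and there are at most $Nn\le n^{1+\kappa}$ edges.

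We call every agent other than a bit an *observer*, and we regard isolated agents as never alarmed. An observer's action depends only on her own type and the configuration. Given the state and the configuration, the observers' types are independent. In state $B$, even given an observer's context, fewer than $n/5$ agents have type $\chi$ except with probability $e^{-\Omega(n)}$.

**Beliefs.** An observer of type $\chi$ who sees $x$ lit bits and $y$ unlit bits has posterior odds

$$\frac{\Pr[B\mid c_i]}{\Pr[A\mid c_i]}=\frac{10\beta^2}{1-\beta}\left(\frac{1-\beta'}\beta\right)^x\left(\frac{\beta'}{1-\beta}\right)^y\le11\beta^2\cdot\beta^{(C+4)y-x}.$$

We need three facts about such an observer.

**(i)** An alarmed sensor has $x\ge1$ and $y=0$. Her odds are at least $10\beta$, so $\Pr[B\mid c_i]\ge1.9\beta$.

**(ii)** If $x\le(C+4)y$, then $\Pr[B\mid c_i]\le11\beta^2\le0.1\beta$. This covers isolated agents and sensors that are not alarmed. It also covers any watcher with a clean completion, since she sees at least $(N-3)/4-5\ge N/6$ unlit bits.

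**(iii)** In state $A$, a watcher's blind bits are lit independently with probability $\beta$. If she is alarmed by $I$, then $\Pr[b\in I\mid A,c_i]\ge2\beta(1-\beta)^4\ge1.9\beta$. If she is not, this probability is at most $\beta+\binom52\beta^2\le1.1\beta$.

**Suppose $\mathsf g\in K$.** Consider the largest equilibrium under $P^-$. Call a configuration $b$ *doomed* if, for every observer $i$,

$$\Pr[R\ge(\mu-\epsilon)n\mid A,\ b,\ i\text{ has type }\chi]\le e^{-\epsilon^2n/2}.$$

We show by induction that every configuration in $I_t$ is doomed. Assume this for $t$, and let $b\in I_{t+1}$.

By (i) and (iii), an alarmed observer of type $\chi$ assigns probability at least $1.9\beta$ to the event that the state is $B$ or the configuration is in $I_t$. Her belief in $R\ge(\mu-\epsilon)n$ is therefore at most $1-1.9\beta+o(1)<p-\delta$. By (B2), she yields.

At least $(1+2.6\gamma)M$ observers are alarmed at $b$. Under the conditioning above, $R$ is thus stochastically dominated by

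$$N+1+\mathrm{Bin}\bigl(n-\lceil(1+2.6\gamma)M\rceil,\ 1-\beta\bigr),$$

whose mean is at most $(\mu-1.7\epsilon)n$. By Hoeffding's inequality, $b$ is doomed. The bound is the same at every step, so no error accumulates.

By Lemma A.3, every configuration is doomed. So every observer yields, and $R\le N$ always. Hence $Q(P^-,\mu^*-\epsilon)=0$, and by monotonicity the other two probabilities in Definition 3 vanish too. The only true case is $\boldsymbol\emptyset$.

**Suppose $\mathsf g\notin K$.** Let the bit agents yield. Let an observer revolt exactly when she has type $\chi$ and is not alarmed, where watchers are judged with respect to $\bar E$. This depends only on her context. We show that this profile is sustainable under $P^+$.

By Lemma A.4, at each $b\in E$ at least $n-N-(1+2.2\gamma)M$ observers are not alarmed. So for any observer $i$, given state $A$ and $b$, the count $R_{-i}$ is binomial with mean at least $(\mu+1.7\epsilon)n$. It is at least $(\mu+\epsilon)n$ with probability $1-o(1)$.

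Now consider a revolting observer $i$. We claim that

$$\Pr[B\mid c_i]\le0.1\beta\qquad\text{and}\qquad\Pr[b\notin E\mid A,c_i]\le1.1\beta.$$

If she is a watcher, her completion with no blind bit lit is in $E$ and is therefore clean. Both bounds then follow from (ii) and (iii).

Otherwise she sees at most $C$ bits, and (ii) gives the first bound. For the second, condition on $A$ and $c_i$. The cells are independent, and the weight of the double cells has mean at most $C\beta^2+C/k\le\xi/2+C/k$. Also $\sum_v\lambda(v)^2\le C/k$, and each cell that she does not see is blank with probability at least $1-2\beta$. By Hoeffding's inequality, with probability $1-e^{-\Omega(k)}$ the configuration is clean and no register shows a fact. Such a configuration is in $E$, which proves the claim for large $k$.

Her belief in $R_{-i}\ge(\mu+\epsilon)n$ is therefore at least $1-1.2\beta-o(1)\ge p+\delta$. By (B1), the profile is sustainable.

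Consequently, under each of $P^+$, $P$ and $P^-$, every isolated agent of type $\chi$ revolts in the largest equilibrium. Except with probability $e^{-\Omega(n)}$, we then have $F\ge1/3$ in state $A$ and $F<1/5$ in state $B$. All three probabilities in Definition 3 are within $e^{-cn}$ of $\Pr[A]$, for some constant $c>0$. Since $\Pr[A]<1/2$ and $e^{-cn}\le\delta\le\Pr[A]/3$, the only true case is $\mathbf A$.

The construction takes polynomial time, and the answer to Promise Revolt decides whether $z\in L$. So does the answer to Revolt with $q^*=\Pr[A]/2$. Both problems are therefore EXP-hard. Since $\mathrm P^{\#\mathrm P}\subseteq\mathrm{EXP}$, they are also #P-hard. ∎

## Appendix B: Two Results from the Literature

**Theorem B.1** ([8, Theorem 1.1], with Pinsker's inequality). *Let $Y_1,\dots,Y_n$ be $\{0,1\}$-valued functions of a finite family of independent random variables. Suppose that each variable affects at most $r$ of the functions, and let $\bar Y=\frac1n\sum_iY_i$. Then for $t>0$,*

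$$\Pr\bigl[|\bar Y-\mathrm E\bar Y|\ge t\bigr]\le2e^{-2t^2n/r}.$$

**Theorem B.2** (PCPs of proximity [1, 6, 7]). *For every $\zeta>0$ there are a constant $C$ and a polynomial-time algorithm with the following behavior. Given a Boolean circuit $\Phi$ with input variables $Y$, it outputs a list of constraints on $Y$ and on additional Boolean variables. Each constraint reads between $1$ and $C$ variables, and:*

1. *every input accepted by $\Phi$ extends to an assignment that satisfies all the constraints;*
2. *if an assignment satisfies more than half of the constraints, then its restriction to $Y$ is within relative Hamming distance $\zeta$ of an input accepted by $\Phi$.*
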